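\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\MTL}{\textsl{MTL}}
\newcommand{\hMTL}{\textsl{hornMTL}}
\newcommand{\cMTL}{\textsl{coreMTL}}
\newcommand{\ACz}{\ensuremath{\mathrm{AC}^0}}
\newcommand{\NCo}{\ensuremath{\mathrm{NC}^1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rg}{\varrho}
\newcommand{\inr}{\mathsf{in}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\bz}{\boldsymbol{z}}

\title{A Short Proof of the Data Complexity Classification of\\ Ontology-Mediated Queries in Metric Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ryzhikov, Wa\l\k{e}ga and Zakharyaschev classified ontology-mediated queries in metric temporal logic, under the event-based semantics, by data complexity and rewritability. We give a short, self-contained proof of this classification. The rewritings for infinite, punctual and non-punctual ranges come from one local test, and the lower bounds above \NCo{} come from one grid of timestamps. The grid also closes the gap left for non-punctual ranges: answering is NL-complete, and L-complete for Horn programs. One side clause of the original statement turns out to be false unless $\mathrm{L}=\mathrm{P}$, and we prove corrected versions of it.
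\end{abstract}

\section{Introduction}

Fix a set $\Pi$ of rules in metric temporal logic \MTL{} and an atom $A$. Given a finite timed word $\D$, we want to find the timestamps at which $\Pi$ and $\D$ entail $A$ by evaluating over $\D$ a single query, compiled from $\Pi$ and $A$ in advance. How powerful must the query language be?

\MTL{} goes back to Koymans~\cite{Koy}, and has been used as an ontology language for sensor logs by Brandt et al.~\cite{Brandt}. The discrete-time version of the question is studied by Artale et al.~\cite{Artale}. For \MTL, the answer was given by Ryzhikov, Wa\l\k{e}ga and Zakharyaschev~\cite{RWZ}. It depends on the shape of the rules and on the ranges attached to their temporal operators. We prove their classification in the following form.

\begin{center}
\begin{tabular}{llllll}
\toprule
ranges & programs & rewriting & data complexity & here & in \cite{RWZ}\\
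\midrule
arbitrary & \MTL & & coNP-complete & Thm.~\ref{arb} & Thm.~3\\
 & \hMTL & datalog(FO) & P-complete & & \\
 & $\cMTL^\Diamond$ & FO(TC) & NL-complete & & \\
infinite & \MTL & FO$(<)$ & in \ACz & Thm.~\ref{inf} & Thm.~4\\
punctual & \MTL & FO(RPR) & \NCo-complete & Thm.~\ref{punc} & Thm.~11\\
non-punctual & \MTL & FO(TC) & NL-complete & Thm.~\ref{nonpunc} & Thm.~13\\
 & \hMTL & FO(DTC) & L-complete & & \\
\bottomrule
\end{tabular}
\end{center}

A model can be checked one timestamp at a time if we know which diamonds have an earlier witness. The three restrictions on ranges give three ways of knowing this.
\begin{itemize}\itemsep=0pt
\item[--] For infinite ranges, we guess the first occurrence of each literal. This replaces the sequences of osteo-types and fluff-types in~\cite{RWZ}.
\item[--] For punctual ranges, we split the timestamps into residue classes, as in~\cite{RWZ}, but modulo a power of two. The classes can then be read off the bits, and the divisibility automata of~\cite{RWZ} are not needed.
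\item[--] For non-punctual ranges, the hardest case, we store the set of \emph{remaining} timestamps at which a diamond is already known to be true. This set is updated by a union and has boundedly many blocks. It replaces the traces and extended types of~\cite{RWZ}, their update rules and the lemmas showing them correct.
\end{itemize}

The last item combines two known ideas. Recording the future times at which a past operator will hold is the `future temporal marking' of Ulus's monitors~\cite{Ulus}. That non-punctual operators need only boundedly many intervals goes back to Alur, Feder and Henzinger~\cite{AFH} and, for past operators, to Maler, Nickovic and Pnueli~\cite{MNP}; see also~\cite{WKC,Akshay} and the traces of~\cite{RWZ}. What we add is that the update can be written as a first-order equality between sets, so the rewriting never has to merge, shift or discard intervals. Our grid adapts the encodings in~\cite[Theorem~3]{RWZ}, where three separate reductions are used.

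Our statement differs from the original in two places. First, the last two rows have only \NCo{} lower bounds in~\cite{RWZ}. We have not found the matching bounds in the literature. Second, \cite[Theorem~3$(ii)$]{RWZ} claims P-hardness already for $\cMTL^\Box$. The reduction there contains the rule $\Box_{[4,4]}R\to R$, which makes $R$ true everywhere, because a box over an empty window is true. In fact $\cMTL^\Box$ is in L (Proposition~\ref{box}). We prove P-hardness for \cMTL, for $\hMTL^\Box$, and for $\cMTL^\Box$ when boxes require a non-empty window.

\section{\MTL{} Ontology-Mediated Queries}\label{sec:prelim}

A \emph{range} is a non-empty interval $\rg$ whose end-points are non-negative dyadic rationals or $\infty$. It is \emph{punctual} if it has the form $[r,r]$. An \MTL-\emph{program} $\Pi$ is a finite set of rules
\[
\vartheta_1\land\dots\land\vartheta_k\to\vartheta_{k+1}\lor\dots\lor\vartheta_{k+l},
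\]
where each $\vartheta_i$ is $P$, $\Diamond_\rg P$ or $\Box_\rg P$ for an atom $P$. An empty body is $\top$ and an empty head is $\bot$. In \hMTL, each head is an atom or $\bot$. In \cMTL, we also require $k+l\le 2$. A superscript $\Diamond$ or $\Box$ indicates the only operator allowed. An \emph{ontology-mediated query} (OMQ) is a pair $(\Pi,A)$ with $A$ an atom, which we may assume to occur in $\Pi$.

As in~\cite{RWZ}, a \emph{data instance} $\D$ is a finite structure with an ordered domain $\{0,\dots,\ell\}$. An initial segment of it, with at least two elements, is the set of \emph{timestamps}, and atoms are unary predicates on this set. Two ternary predicates list the $\ell+1$ integer bits and $\ell+1$ fractional bits of the \emph{value} $\bar t$ of each timestamp $t$. Values increase strictly with $t$. In the formulas below, variables range over timestamps, $\min$ and $\max$ are the first and last timestamps, and $\suc(t',t)$ means $t'=t+1$.

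The relation $\bar t-\bar u\in\rg$ is defined by a first-order formula $\inr_\rg(t,u)$. Indeed, it suffices to compare $\bar t$ with $\bar u+r$ for a constant $r$. Add a constant number of bit positions at both ends to make room for $r$ and for overflow. A position then receives a carry iff some lower position has two 1s and every position in between has at least one. Two numbers are compared at the highest position where they differ.

A \emph{valuation} is a set of atoms of $\Pi$, and a \emph{labelling} assigns a valuation $v_t$ to each timestamp $t$. An atom $P$ is true at $t$ if $P\in v_t$. The formula $\Diamond_\rg P$ (respectively, $\Box_\rg P$) is true at $t$ if $P$ is true at some (respectively, every) timestamp $u$ with $\inr_\rg(t,u)$. Thus both operators look into the past. A labelling is a \emph{model} of $\Pi$ and $\D$ if it contains the facts of $\D$ about the atoms of $\Pi$ and makes all rules true at all timestamps. If a model exists, $\Pi$ and $\D$ are \emph{consistent}. A timestamp $x$ is a \emph{certain answer} to $(\Pi,A)$ if $A\in v_x$ in every model.

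A \emph{rewriting} of an OMQ is a query that returns exactly its certain answers over every $\D$. We use the following languages, with their standard data complexity bounds~\cite{Imm,CL}:
\begin{itemize}\itemsep=0pt
\item[--] FO$(<)$, first-order logic over data instances (in \ACz);
\item[--] FO(RPR), which adds simultaneous recursive definitions $R_i(\vec y,t)\equiv\varphi_i$, where the $R_j$ occur in $\varphi_i$ only as $R_j(\vec y,t-1)$ (in \NCo);
\item[--] FO(TC), which adds transitive closure of definable relations on tuples (in NL), and FO(DTC), which only follows edges from tuples with a unique successor (in L);
\item[--] datalog(FO), whose rule bodies may contain first-order formulas about the data (in P).
\end{itemize}
A class of OMQs is hard for a complexity class if recognising the certain answers to some fixed OMQ in it is. Reductions are in \ACz{} for \NCo{} and L, and in logarithmic space otherwise.

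\medskip\noindent\textbf{Reduction to consistency.}
Let $X$ be a fresh atom. Then $x$ is a certain answer to $(\Pi,A)$ iff $\Pi\cup\{X\land A\to\bot\}$ is inconsistent with $\D$ extended by $X(x)$. The new rule is Horn and has no temporal operators. So in Sections~\ref{sec:inf}--\ref{sec:nonpunc} it is enough to construct a sentence $\Phi_\Pi$ expressing consistency with $\Pi$. To get a rewriting, negate the sentence for the extended program and replace each $X(t)$ by $t=x$.

\medskip\noindent\textbf{The local test.}
Read $\Box_\rg P$ as $\neg\Diamond_\rg\neg P$. Then $\Pi$ is a Boolean combination of atoms and \emph{diamonds} $\theta=\Diamond_\rg\sigma$, where the literal $\sigma$ is $P$ or $\neg P$. Suppose $v_u$ has been chosen for all $u<t$. A valuation $v$ \emph{passes} at $t$ if it contains the data at $t$ and setting $v_t=v$ makes all rules true at $t$. A labelling is a model iff each $v_t$ passes at $t$.

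Call $\theta$ \emph{inherited} at $t$ if $\inr_\rg(t,u)$ and $v_u\models\sigma$ for some $u<t$. Then $\theta$ is true at $t$ iff it is inherited, or $0\in\rg$ and $v_t\models\sigma$. Given a formula $\psi_\theta$ for each diamond, let $\ok_v(t,\psi)$ be the conjunction of $\bigwedge_{P\notin v}\neg P(t)$ and the rules of $\Pi$, modified as follows. Each diamond $\theta=\Diamond_\rg\sigma$ is replaced by $\top$ if $0\in\rg$ and $v\models\sigma$, and by $\psi_\theta$ otherwise. The remaining atoms are replaced by their truth values under $v$. By construction,
\begin{equation}\label{test}
\text{if each $\psi_\theta$ holds exactly when $\theta$ is inherited at $t$, then $\ok_v(t,\psi)$ holds iff $v$ passes at $t$.}
\end{equation}

\section{OMQs with Arbitrary Ranges}\label{sec:arb}

\begin{theorem}\label{arb}
$(i)$ Answering \MTL-OMQs is \textup{coNP}-complete.
$(ii)$ \hMTL-OMQs are \textup{datalog(FO)}-rewritable. Answering is \textup{P}-hard for \cMTL{} and for $\hMTL^\Box$, and also for $\cMTL^\Box$ if boxes over empty windows are taken to be false.
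$(iii)$ $\cMTL^\Diamond$-OMQs are \textup{FO(TC)}-rewritable, and answering them is \textup{NL}-hard.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} For $(i)$, guess a model with $A\notin v_x$.

Rule bodies are monotone in the labelling. So the rules of a Horn program other than those with head $\bot$ have a least model over $\D$. A timestamp $x$ is a certain answer iff this model contains $A$ at $x$ or satisfies, somewhere, the body of a rule with head $\bot$.

For $(ii)$, compute this model in fresh predicates $P'$. Take the rules $P(t)\to P'(t)$, and translate the rules of $\Pi$ by writing $P'(t)$ for $P$, $\inr_\rg(t,u)\land P'(u)$ with a fresh $u$ for $\Diamond_\rg P$, and $H(t,\max)$ for $\Box_\rg P$. Here $H$, one for each box, is defined by the four datalog rules obtained by multiplying out
\[
\big(u=\min\ \lor\ (\suc(u,u')\land H(t,u'))\big)\ \land\ \big(\neg\inr_\rg(t,u)\lor P'(u)\big)\ \to\ H(t,u).
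\]
It says that $P'$ holds at all timestamps up to $u$ in the window of $t$.

For $(iii)$, read an atom $P$ in a body as $\Diamond_{[0,0]}P$. Draw an edge from $(P,u)$ to $(Q,t)$ whenever $\Diamond_\rg P\to Q$ is a rule and $\inr_\rg(t,u)$. This graph is first-order definable, with atoms coded by tuples over $\{\min,\max\}$. The least model consists of the pairs reachable from the data and from the heads of rules $\top\to Q$.

\medskip\noindent\emph{Lower bounds.} Take vertices $0,\dots,N-1$, where $N$ is a power of two, a set $S_0$ of vertices, a goal vertex $g$, and \emph{instructions} $(U_i,w_i)$ for $0\le i<m$. Each $U_i$ is a non-empty set of vertices and each $w_i$ is a vertex. Let $S_{i+1}=S_i\cup\{w_i\}$ if $U_i\subseteq S_i$, and $S_{i+1}=S_i$ otherwise. Deciding whether $g\in S_m$ is P-hard, by monotone circuit value: use one instruction per AND gate and two per OR gate, and repeat the list $N$ times. With all $U_i$ singletons it is NL-hard, by reachability: list the edges of a digraph $N$ times.

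The \emph{grid} has timestamps with the following values, arranged in rows:
\begin{align*}
\text{full rows:}\quad & p_{i,j}=6i+j/N && (i\le m,\ j<N),\\
\text{input rows:}\quad & 6i+2+u/N && (i<m,\ u\in U_i),\\
\text{output rows:}\quad & 6i+4+w_i/N && (i<m).
\end{align*}
Every row lies in some $[2n,2n+1)$, so the range $(1,3)$ sees exactly the preceding row. Put $T$ at $p_{0,j}$ for $j\in S_0$, and consider the core program
\begin{equation}\label{prog}
\Diamond_{[6,6]}T\to T,\qquad \Diamond_{[2,2]}T\to I,\qquad \Box_{(1,3)}I\to W,\qquad \Diamond_{[2,2]}W\to T.
\end{equation}
In its least model, $I$ holds at $6i+2+u/N$ iff $T$ holds at $p_{i,u}$. Hence $W$ holds at the $i$th output iff $T$ holds at $p_{i,u}$ for all $u\in U_i$. Also, $T$ holds at $p_{i+1,j}$ iff it holds at $p_{i,j}$, or $j=w_i$ and $W$ holds at the $i$th output. By induction, $T$ holds at $p_{i,j}$ iff $j\in S_i$. So $p_{m,g}$ is a certain answer for $T$ iff $g\in S_m$.

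This gives P-hardness for \cMTL. For $\hMTL^\Box$, replace $\Diamond_{[r,r]}P$ by $E_r\land\Box_{[r,r]}P$, where the data atom $E_r$ marks the timestamps that have another one exactly $r$ earlier. If boxes over empty windows are false, the guards $E_r$ can be dropped, and the program is in $\cMTL^\Box$. For $(iii)$, the $U_i$ are singletons, so $\Box_{(1,3)}$ can be replaced by $\Diamond_{(1,3)}$.

For $(i)$, take a DNF over variables $x_j$, $j<n$, and choose $N>2n$. Represent $x_j$ by vertex $j$ and $\neg x_j$ by vertex $N/2+j$. Let $g=N-1$ and $S_0=\emptyset$, and use an instruction $(U,g)$ for each term, where $U$ is its set of literals. Put $V$ at $p_{0,N/2+j}$ for $j<n$, and add to~\eqref{prog} the rule
\[
V\to T\lor\Diamond_{[1/2,1/2]}T.
\]
Every model now contains the least model of~\eqref{prog} for some $S_0$ consisting of the true literals of an assignment. Conversely, each such least model satisfies the new rule. So $p_{m,g}$ is a certain answer for $T$ iff the DNF is a tautology.
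\end{proof}

\section{OMQs with Infinite Ranges}\label{sec:inf}

If a range is unbounded, the earliest witness is as good as any other.

\begin{theorem}\label{inf}
\MTL-OMQs whose ranges all have the form $(r,\infty)$ or $[r,\infty)$ are \textup{FO}$(<)$-rewritable.
\end{theorem}

\begin{proof}
Take a variable $z_\sigma$ for each literal $\sigma$. For $\theta=\Diamond_\rg\sigma$, let $\psi_\theta$ be $(z_\sigma<t)\land\inr_\rg(t,z_\sigma)$. Set
\[
\Phi_\Pi\ =\ \exists (z_\sigma)_\sigma\ \forall t\ \bigvee_v\Big[\ok_v(t,\psi)\land\bigwedge_{\sigma:\,v\models\sigma}(z_\sigma\le t)\land\bigwedge_{\sigma:\,v\not\models\sigma}(t=z_\sigma\to t=\max)\Big].
\]
Choosing a disjunct for each $t$ amounts to choosing a labelling. The last two conjuncts hold for all $t$ iff each $z_\sigma$ is the first timestamp where $\sigma$ is true, or $\max$ if there is none. In that case $\psi_\theta$ holds iff $\theta$ is inherited at $t$, because $\rg$ is closed upwards. By~\eqref{test}, $\Phi_\Pi$ holds iff there is a model.
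\end{proof}

\section{OMQs with Punctual Ranges}\label{sec:punc}

\begin{theorem}\label{punc}
\MTL-OMQs whose ranges are all punctual are \textup{FO(RPR)}-rewritable, and answering them is \NCo-complete.
\end{theorem}

\begin{proof}
Choose integers $e,h\ge1$ such that every end-point in $\Pi$ is a multiple of $2^{-e}$ and at most $h2^{-e}$. Write $s\sim t$ if $\bar s-\bar t$ is a multiple of $2^{-e}$. This is first-order: it says that $\bar s$ and $\bar t$ agree after the $e$th fractional bit. A diamond can be inherited at $t$ only from one of the $h$ preceding members of the $\sim$-class of $t$. So the classes can be labelled independently, each by a finite automaton that remembers its last $h$ labels.

Let the first-order formula $\mathsf{pre}_j(t,u)$ say that $u$ is the $j$th member of the class of $t$, counting backwards from $t$ and excluding $t$. For a tuple $w=(w_1,\dots,w_h)$ of valuations and $\theta=\Diamond_\rg\sigma$, put
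\[
\psi^w_\theta\ =\ \bigvee_{j:\,w_j\models\sigma}\exists u\,\big(\mathsf{pre}_j(t,u)\land\inr_\rg(t,u)\big).
\]
This expresses inheritance if $w$ lists the preceding labels in the class, most recent first. If there are fewer than $h$ of them, the remaining entries are ignored. Write $R^-_w$ for $(t=\min)\lor R_w(y,t-1)$, and define
\[
R_w(y,t)\ \equiv\ \big(t\not\sim y\land R^-_w\big)\ \lor\ \Big(t\sim y\land\bigvee_{w'=(w_2,\dots,w_h,v)}\big(R^-_{w'}\land\ok_{w_1}(t,\psi^{w'})\big)\Big),
\]
where $v$ ranges over all valuations. By~\eqref{test} and induction on $t$, $R_w(y,t)$ holds iff the members of the class of $y$ up to $t$ can be given passing labels of which $w$ lists the most recent. So we can take $\Phi_\Pi=\forall y\bigvee_w R_w(y,\max)$.

For hardness, take a deterministic finite automaton with an \NCo-hard language~\cite{Bar}, and treat its states and letters as atoms. Use the rule $\Diamond_{[1,1]}Q\land a\to Q'$ for each transition from $Q$ to $Q'$ on $a$, and $Q\to A$ for each accepting state $Q$. Put the initial state at time $0$ and the letters of a word at times $1,\dots,n$. The word is accepted iff $n$ is a certain answer for $A$.
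\end{proof}

\section{OMQs with Non-Punctual Ranges}\label{sec:nonpunc}

\begin{theorem}\label{nonpunc}
$(i)$ \MTL-OMQs without punctual ranges are \textup{FO(TC)}-rewritable, and answering them is \textup{NL}-complete.
$(ii)$ \hMTL-OMQs without punctual ranges are \textup{FO(DTC)}-rewritable, and answering them is \textup{L}-complete.
In particular, both problems are \NCo-hard. The upper bounds also allow the range $[0,0]$.
\end{theorem}

\begin{proof}
Given any labelling of the timestamps before $t$ and a diamond $\theta=\Diamond_\rg\sigma$, let
\[
M_\theta(t)\ =\ \{s\ge t\mid \inr_\rg(s,u)\text{ and }v_u\models\sigma\text{ for some }u<t\}.
\]
Then $\theta$ is inherited at $t$ iff $t\in M_\theta(t)$. Moreover, $M_\theta(\min)=\emptyset$ and
\begin{equation}\label{rec}
s\in M_\theta(t+1)\quad\Longleftrightarrow\quad s>t\ \land\ \big(s\in M_\theta(t)\ \lor\ (v_t\models\sigma\ \land\ \inr_\rg(s,t))\big).
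\end{equation}

\begin{lemma}\label{blocks}
There is a $K$, depending only on $\Pi$, such that every $M_\theta(t)$ is a union of at most $K$ blocks of consecutive timestamps.
\end{lemma}

\begin{proof}
For $\rg=[0,0]$ the set is empty, so let $\rg$ have end-points $a<b$. Let $Y$ be the union of the real intervals $\bar u+\rg$ over all $u<t$ with $v_u\models\sigma$. Each connected component of $Y$ that meets $[\bar t,\infty)$ contributes at most one block. If $b=\infty$, there is at most one component. Otherwise the components have length at least $b-a$ and end by $\bar t+b$. So at most $b/(b-a)$ of them lie inside $[\bar t,\infty)$, and at most one more contains $\bar t$.
\end{proof}

$(i)$ Code a union of at most $K$ blocks by the $2K$-tuple $z$ of their end-points, using $(\max,\min)$ for an empty block. Then `$s\in z$' is the formula $\bigvee_{i=1}^K(z^{2i-1}\le s\le z^{2i})$. Let $\bz$ consist of one such tuple $z_\theta$ for each diamond, and let $\bz^0$ code empty sets. Write $\ok_v(t,\bz)$ for $\ok_v(t,\psi)$ with $\psi_\theta=(t\in z_\theta)$. We transcribe~\eqref{rec}, in which $v\models\sigma$ is now a truth constant:
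\begin{align*}
\mathsf{next}_v(t,\bz,\bz')\ &=\ \bigwedge_{\theta=\Diamond_\rg\sigma}\forall s\,\Big[s\in z'_\theta\ \leftrightarrow\ s>t\land\big(s\in z_\theta\lor(v\models\sigma\land\inr_\rg(s,t))\big)\Big],\\
\mathsf{step}(t,\bz;t',\bz')\ &=\ \suc(t',t)\land\bigvee_v\big(\ok_v(t,\bz)\land\mathsf{next}_v(t,\bz,\bz')\big),\\
\Phi_\Pi\ &=\ \exists\bz\,\Big([\mathrm{TC}\ \mathsf{step}](\min,\bz^0;\max,\bz)\land\bigvee_v\ok_v(\max,\bz)\Big).
\end{align*}
If $\Phi_\Pi$ holds, the valuations chosen along the path and at its end form a labelling. By~\eqref{rec}, the tuples on the path code its sets $M_\theta(t)$. By~\eqref{test}, it is a model. Conversely, the sets $M_\theta(t)$ of a model have codes by Lemma~\ref{blocks}, and these codes form the required path.

\medskip
$(ii)$ Fix a linear order on valuations that extends inclusion. In $\mathsf{step}$, require $v$ to be the first valuation satisfying $\ok_v(t,\bz)$, and $\bz'$ to be the lexicographically first tuple satisfying $\mathsf{next}_v(t,\bz,\bz')$. These conditions are first-order and leave each $(t,\bz)$ at most one successor, so TC can be replaced by DTC.

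It remains to show that the new sentence holds whenever there is a model $(v_t)$. Suppose the path has reached $t$ with labels $v'_u\subseteq v_u$ for all $u<t$. After these labels, $v_t$ passes at $t$: by monotonicity, any body true at $t$ is also true there in the model, so its head is an atom in $v_t$. Passing valuations are closed under intersection, since a body true for the intersection is true for each of them. Hence the first passing valuation $v'_t$ is the least one, and $v'_t\subseteq v_t$. If $t<\max$, Lemma~\ref{blocks} provides the next tuple $\bz'$. By induction, the path reaches $\max$ and some valuation passes there.

\medskip\noindent\emph{Lower bounds.} Use the grid of Theorem~\ref{arb} with $S_0=\{c_0\}$ and $U_i=\{u_i\}$, and put a data atom $C$ at $p_{i+1,j}$ for all $j\ne u_i$. For $r\in\{2,6\}$, abbreviate
\[
\Diamond^*_rP\ =\ \Diamond_{(r-1,r]}P\land\Diamond_{[r,r+1)}P.
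\]
This formula follows from $\Diamond_{[r,r]}P$. On the grid, both conjuncts look only into the row that lies $r$ earlier. So $\Diamond^*_rP$ is equivalent to $\Diamond_{[r,r]}P$ whenever $P$ holds at most once in that row.

For $(ii)$, take the Horn program
\[
C\land\Diamond^*_6T\to T,\qquad\Diamond^*_2T\to I,\qquad\Diamond_{(1,3)}I\to W,\qquad\Diamond^*_2W\to T.
\]
By induction on $i$, its least model has $T$ at exactly one point $p_{i,c_i}$ of the $i$th full row, where $c_{i+1}=w_i$ if $c_i=u_i$, and $c_{i+1}=c_i$ otherwise. Given a function $f$ on the vertices with $f(g)=g$, list all instructions $(\{u\},f(u))$ and repeat the list $N$ times. Then $p_{m,g}$ is a certain answer for $T$ iff iterating $f$ from $c_0$ leads to $g$. This is deterministic reachability, which is L-hard~\cite{Imm}.

For $(i)$, also put $B$ at $p_{m,j}$ for all $j\ne g$, and take the program
\[
C\land\Diamond^*_6T\to T,\qquad\Diamond^*_6T\to T\lor\Diamond_{(1,3)}W,\qquad\Diamond^*_2W\to T,\qquad B\land T\to\bot.
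\]
We have $g\in S_m$ iff there is a sequence $c_0,\dots,c_m=g$ in which, for each $i$, either $c_{i+1}=c_i$ or $(c_i,c_{i+1})=(u_i,w_i)$. In any model, $T$ at $p_{i,c}$ with $i<m$ forces $T$ at $p_{i+1,c}$, or else $c=u_i$ and $T$ at $p_{i+1,w_i}$. Following $T$ from $p_{0,c_0}$ gives such a sequence, which ends in $g$ by the last rule. Conversely, given such a sequence, we obtain a model by making $T$ true exactly at the $p_{i,c_i}$, and $W$ exactly at the outputs $i$ with $c_{i+1}\ne c_i$. So a fresh atom has a certain answer, at any chosen timestamp, iff $g\notin S_m$. This is NL-hard because $\mathrm{NL}=\mathrm{coNL}$~\cite{Imm}.
\end{proof}

We can now justify the correction mentioned in the introduction.

\begin{proposition}\label{box}
Under the semantics of Section~\ref{sec:prelim}, which is that of~\textup{\cite{RWZ}}, answering $\cMTL^\Box$-OMQs with arbitrary ranges is in \textup{L}.
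\end{proposition}

\begin{proof}
Read an atom $P$ in a body as $\Box_{[0,0]}P$, and regard each rule $\Box_\rg P\to Q$ as an edge from $P$ to $Q$. Suppose such an edge with $0\notin\rg$ lies on a cycle. Then, in every model, all atoms of the cycle are true everywhere. Indeed, if they are true at all timestamps before $t$, this edge gives $Q$ at $t$, and the other edges give the remaining atoms at $t$ in turn. So the rule can be replaced by $\top\to Q$.

After these replacements, every range inside a strongly connected component contains $0$, and so is non-punctual or $[0,0]$. Compute the least model component by component, in topological order. The edges entering a component add first-order definable facts to the data, and Theorem~\ref{nonpunc}$(ii)$ handles the edges inside it. Finally, check the rules with head $\bot$. This composes a fixed number of logarithmic-space computations.
\end{proof}

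\section{Conclusion}

The rewritings for restricted ranges differ only in what is remembered about the past: one timestamp per literal, boundedly many valuations per residue class, or boundedly many blocks per diamond. With Theorem~\ref{nonpunc}, every class in the table above \ACz{} now has matching upper and lower bounds. We have not determined the exact complexity of $\cMTL^\Box$ within L. Nor have we revisited the result on range-uniform programs that~\cite{RWZ} states outside its classification.

\end{document}
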